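\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\b{\mathcal{B}}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Ground State Estimates for \\
Magnetic Fields Vanishing to Finite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z.~Shen determined the order of growth of the Dirichlet, Neumann and
Dirichlet-to-Neumann ground state energies of the magnetic Laplacian in a bounded
Lipschitz domain, for a strong magnetic field whose zeros have finite order.
We give a short, self-contained proof of these estimates, with the same hypotheses
and the same dependence of the constants.
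The lower bounds come from integrating the magnetic gradient around explicit
polygonal loops, whose fluxes are averages of the derivatives of the field.
The tools are the fundamental theorem of calculus, Green's formula on a square,
and Minkowski's inequality.

\medskip
\noindent{\it Keywords.} Magnetic Laplacian; Ground State Energy; Lipschitz Domain; Holonomy.

\medskip
\noindent{\it MR (2020) Subject Classification}: 35P15, 81Q10.
\end{abstract}


\section{Introduction}\label{section-1}

Let $\Omega\subset\R^d$, $d\ge 2$, be a bounded Lipschitz domain, let
$\A\in C^\infty(\overline{\Omega};\R^d)$, and put $D=-i\nabla$.
The magnetic Laplacian $(D+\beta\A)^2$ with field strength $\beta>0$ has the
Dirichlet, Neumann and Dirichlet-to-Neumann ground state energies
\begin{equation}\label{def}
\begin{aligned}
\lambda^D(\beta\A,\Omega)&=\inf_{\psi\in C_0^1(\Omega;\C)}
\frac{\int_\Omega|(D+\beta\A)\psi|^2}{\int_\Omega|\psi|^2},\\
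\lambda^N(\beta\A,\Omega)&=\inf_{\psi\in C^1(\overline{\Omega};\C)}
\frac{\int_\Omega|(D+\beta\A)\psi|^2}{\int_\Omega|\psi|^2},\\
\lambda^{D\!N}(\beta\A,\Omega)&=\inf_{\psi\in C^1(\overline{\Omega};\C)}
\frac{\int_\Omega|(D+\beta\A)\psi|^2}{\int_{\partial\Omega}|\psi|^2}.
\end{aligned}
\end{equation}
Their growth as $\beta\to\infty$ is governed by the zeros of the magnetic field
$\B=(B_{k\ell})$, where $B_{k\ell}=\partial_kA_\ell-\partial_\ell A_k$.
Background on this subject can be found in the books \cite{FH,Raymond}.

Write $\kappa(x)$ for the order of vanishing of $\B$ at $x$, that is, the least
$|\alpha|$ for which $\partial^\alpha\B(x)\neq0$, and set
$$
\kappa_*=\sup_{\overline{\Omega}}\kappa,\qquad \kappa_0=\sup_{\partial\Omega}\kappa,\qquad
\|\B\|_{C^k}=\max_{\overline{\Omega}}\sum_{|\alpha|\le k}|\partial^\alpha\B|.
$$
The sets $\{\kappa\le k\}$ are relatively open. So if $\kappa$ is finite at each point
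of a compact set, it has a finite maximum there.
Our purpose is to give a simple proof of the following two theorems, which are
Theorems 1.1 and 1.2 of Shen \cite{Shen}.

\begin{thm}\label{main-1}
Assume that $\kappa(x)<\infty$ for all $x\in\overline{\Omega}$, and let $c_0,C_0>0$ satisfy
\begin{equation}\label{h-1}
\sum_{|\alpha|\le\kappa_*}|\partial^\alpha\B|\ge c_0\quad\text{on }\overline{\Omega},
\qquad \|\B\|_{C^{\kappa_*+1}}\le C_0.
\end{equation}
There are $C,c>0$, determined by $d$, $\kappa_*$, $\Omega$, $c_0$ and $C_0$, such that
for all $\beta>C$,
\begin{equation}\label{e-1}
c\,\beta^{\frac{2}{\kappa_*+2}}\le\lambda^N(\beta\A,\Omega)\le\lambda^D(\beta\A,\Omega)
\le C\beta^{\frac{2}{\kappa_*+2}}.
\end{equation}
\end{thm}

\begin{remark}
Montgomery \cite{Montgomery} found the order $\beta^{2/3}$ for a two-dimensional field
with a simple zero along a curve.
Helffer and Mohamed \cite{HM96} treated the Dirichlet problem when $|\B|$ is comparable
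to a power of the distance to an interior submanifold or discrete set.
Planar fields with zeros of order one or two were studied further in \cite{PK,Miqueu,DMR}.
On closed manifolds, Marinescu and Savale \cite{MS} obtained the order in \eqref{e-1}
for every field vanishing to finite order, by means of subelliptic estimates on the
associated circle bundle.
\end{remark}

\begin{thm}\label{main-2}
Assume that $\kappa(x)<\infty$ for all $x\in\partial\Omega$, and let $c_1>0$ satisfy
\begin{equation}\label{h-2}
\sum_{|\alpha|\le\kappa_0}|\partial^\alpha\B|\ge c_1\quad\text{on }\partial\Omega.
\end{equation}
There are $C,c>0$, determined by $d$, $\kappa_0$, $\Omega$, $c_1$ and
$\|\B\|_{C^{\kappa_0+1}}$, such that for all $\beta>C$,
\begin{equation}\label{e-2}
c\,\beta^{\frac{1}{\kappa_0+2}}\le\lambda^{D\!N}(\beta\A,\Omega)\le C\beta^{\frac{1}{\kappa_0+2}}.
\end{equation}
\end{thm}

\begin{remark}
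For smooth planar domains and $\kappa_0=0$, the leading coefficient is found in \cite{HKN}.
The second part of \cite{Shen} identifies the leading coefficients of all three energies
under further hypotheses on $\B$ and $\partial\Omega$. We do not consider those expansions here.
\end{remark}

The difficulty in both theorems is the lower bound.
The only proof known to us in this generality is that of \cite{Shen}, whose key inequality
is also used in \cite{Shen-BVP}. It works at a variable length scale $1/m(x,\beta\B)$,
controlled through the $A_\infty$ and doubling properties of $|\B|$.
A two-dimensional flux estimate from earlier work \cite[Lemma 3.5]{Shen} is carried to
cubes by slicing, then to balls by a Fefferman--Phong argument, and finally to $\Omega$ by
integrating over the centers of the balls. That route also yields inequalities weighted by
$m$, for a larger class of fields, which we neither need nor reprove.

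We replace these steps by a direct proof of the inequality
\begin{equation}\label{key}
\|(\partial^\alpha\B)\psi\|_{L^2(\Omega)}
\le C\beta^{-\frac{1}{|\alpha|+2}}
\Big\{\|(D+\beta\A)\psi\|_{L^2(\Omega)}+\|\psi\|_{L^2(\Omega)}\Big\},
\end{equation}
which holds for every smooth field, with no assumption on its zeros.
Summing over $|\alpha|\le\kappa_*$ gives the lower bound in \eqref{e-1}.
To prove \eqref{key}, we use that if a loop through $x$ has flux $\Phi$, then
$|e^{i\beta\Phi}-1|\,|\psi(x)|$ is at most the integral of $|(D+\beta\A)\psi|$ over the loop.
We build a loop of size $t$ whose flux is $t^n$ times an average of a prescribed derivative
of $\B$ of order $n-2$. We then take $t\approx\beta^{-1/n}$ and integrate in $x$.
The edges of the loop can be chosen in any open cone of directions, so the boundary
needs no separate treatment.

The ingredients have a history. Lower bounds in terms of the flux through closed curves
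appear, for instance, in \cite{LW,CS}, and flux is also the starting point in \cite{Shen}.
Our loops are iterated commutators of translations. The use of commutators of flows to
control Lie brackets is due to H\"ormander \cite[Section 4]{Hormander}; see also \cite{NSW}.
Here the vector fields are $\partial_k+A_k\partial_z$ on $\Omega\times\mathbb{S}^1$, a lift
used in \cite{Montgomery,MS} and recently in \cite{KPPS}, where an explicit example is also
treated by averaging over translates of paths.
In the absence of a boundary, estimates of the type \eqref{key} are known from the theory
of hypoelliptic operators \cite{RS,HN}; see also \cite{HM88}.
Our observation is that in the magnetic case H\"ormander's device reduces to the exact
formula \eqref{flux}, which gives the sharp exponent at once and can be applied up to a
Lipschitz boundary. The upper bounds use the standard test functions in a radial gauge,
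as in \cite{Shen}.

\medskip

We end with notation. The open ball with center $x$ and radius $r$ is $\b(x,r)$.
Elements of $C^k(\overline{\Omega})$ are regarded as restrictions of $C^k$ functions on
$\R^d$, but only their values on $\overline{\Omega}$ enter the estimates.
We use the cone property of $\Omega$ in the following form.
There are $\delta,r_0\in(0,1)$ and finitely many \emph{patches} $(U,\nu)$, with $U$
relatively open in $\overline{\Omega}$ and $\nu$ a unit vector, such that each set
$\overline{\Omega}\cap\b(x_0,r_0)$, $x_0\in\overline{\Omega}$, lies in some $U$, and
\begin{equation}\label{cone}
x+tv\in\Omega\qquad\text{for }x\in U,\quad v\in\b(\nu,\delta),\quad 0<t\le r_0.
\end{equation}
Indeed, near a boundary point $\Omega$ is given in rotated coordinates by $x_d>\phi(x')$
with $\phi$ Lipschitz. There we take $\nu=(0,\dots,0,1)$ and
$\delta<(1+\|\nabla\phi\|_\infty)^{-1}$. Near an interior point any $\nu$ will do.
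We then pass to a finite subcover and take $r_0$ small.
The patches are fixed from now on.


\section{Upper bounds}\label{section-2}

\begin{thm}\label{thm-up}
Let $x_0\in\overline{\Omega}$ and $\kappa=\kappa(x_0)<\infty$. If $\beta\ge r_0^{-\kappa-2}$, then
$\lambda^D(\beta\A,\Omega)\le C\beta^{\frac{2}{\kappa+2}}$.
If moreover $x_0\in\partial\Omega$, then
$\lambda^{D\!N}(\beta\A,\Omega)\le C\beta^{\frac{1}{\kappa+2}}$.
Here $C$ depends only on $d$, $\kappa$, $\Omega$ and a bound for $\|\B\|_{C^\kappa}$.
\end{thm}

\begin{proof}
Put $r=\beta^{-\frac{1}{\kappa+2}}\le r_0$ and $W=\overline{\Omega}\cap\b(x_0,\delta r)$.
Take a patch $(U,\nu)$ with $W\subset U$, and let $y=x_0+r\nu$.
For $x\in W$ we have $(y-x)/r\in\b(\nu,\delta)$. By \eqref{cone}, the union $S$ of the
segments $[x,y]$, $x\in W$, lies in $\overline{\Omega}$.
Each point of $S$ is joined to $x_0$, via $y$, by a path in $S$ of length at most $3r$.
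Hence $\sup_S|h|\le3r\sup_S|\nabla h|$ for any smooth $h$ with $h(x_0)=0$.
Applying this to the derivatives of $\B$ of order less than $\kappa$, we get
$\sup_S|\B|\le Cr^\kappa$.

For $x\in W$ let $\theta(x)=\int_0^1\A(y+s(x-y))\cdot(x-y)\,ds$.
Since $A_k(x)=\int_0^1\frac{d}{ds}\{sA_k(y+s(x-y))\}\,ds$, we have
$$
A_k(x)-\partial_k\theta(x)=\sum_{\ell}(x_\ell-y_\ell)\int_0^1B_{\ell k}(y+s(x-y))\,s\,ds.
$$
Thus $\beta|\A-\nabla\theta|\le C\beta r^{\kappa+1}=C/r$ on $W$.
If $\chi\in C_0^1(\b(x_0,\delta r))$, $0\le\chi\le1$ and $|\nabla\chi|\le C/r$, then
$\psi=e^{-i\beta\theta}\chi$ satisfies
$$
\int_\Omega|(D+\beta\A)\psi|^2
=\int_W\Big\{|\nabla\chi|^2+\beta^2|\A-\nabla\theta|^2\chi^2\Big\}\le Cr^{d-2}.
$$

By \eqref{cone}, the ball $x_0+\frac12\delta r\,\b(\nu,\delta)$ lies in
$\Omega\cap\b(x_0,\delta r)$. Choose $\chi$ supported in this ball and equal to $1$ on the
concentric ball of half the radius. Then $\psi\in C_0^1(\Omega;\C)$ and
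$\int_\Omega|\psi|^2\ge cr^d$, so $\lambda^D(\beta\A,\Omega)\le Cr^{-2}$.
If $x_0\in\partial\Omega$, choose instead $\chi=1$ on $\b(x_0,\delta r/2)$. Then
$\int_{\partial\Omega}|\psi|^2\ge cr^{d-1}$, so $\lambda^{D\!N}(\beta\A,\Omega)\le Cr^{-1}$.
\end{proof}


\section{Operator lower bounds}\label{section-3}

In this section and the next, $\beta\ge1$, $\psi\in C^1(\overline{\Omega};\C)$, and
$$
g=|(D+\beta\A)\psi|=|(\nabla+i\beta\A)\psi|.
$$
For a polygonal path $\gamma$, we write $\int_\gamma\A$ for the line integral of $\A$ and
$\int_\gamma g\,ds$ for the integral of $g$ in arc length. Edges are counted as often as
they are traversed.

\begin{lemma}\label{lemma-path}
If $\gamma$ is a polygonal path in $\overline{\Omega}$ from $x$ to $y$, then
\begin{equation}\label{path}
\Big|e^{i\beta\int_\gamma\A}\,\psi(y)-\psi(x)\Big|\le\int_\gamma g\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by arc length, let $a(s)=\int_0^s\A(\gamma(\tau))\cdot\gamma'(\tau)\,d\tau$,
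and integrate the identity
\[
\frac{d}{ds}\Big\{e^{i\beta a(s)}\psi(\gamma(s))\Big\}
=e^{i\beta a(s)}\,\gamma'(s)\cdot\big[(\nabla+i\beta\A)\psi\big](\gamma(s)).\qedhere
\]
\end{proof}

For $u,v\in\R^d$, let $\B(u,v)=\sum_{k,\ell}B_{k\ell}u_kv_\ell$ and $\partial_v=v\cdot\nabla$.
To vectors $v_1,\dots,v_n\in\R^d$, $n\ge2$, not necessarily distinct, we attach
\begin{equation}\label{f}
f_n=\partial_{v_n}\cdots\partial_{v_3}\B(v_1,v_2),\qquad
P_n=\big\{s_1v_1+\dots+s_nv_n:\ 0\le s_j\le1\big\},
\end{equation}
where $f_2=\B(v_1,v_2)$.

\begin{lemma}\label{lemma-loop}
There is a polygonal loop $\gamma_n\subset P_n$ based at $0$, depending only on
$v_1,\dots,v_n$, such that
\begin{equation}\label{flux}
\int_{x+t\gamma_n}\A=\int_{[0,t]^n}f_n(x+s_1v_1+\dots+s_nv_n)\,ds_1\cdots ds_n
\end{equation}
whenever $t>0$ and $x+tP_n\subset\Omega$.
\end{lemma}

\begin{proof}
Let $\gamma_2$ be the loop $0\to v_1\to v_1+v_2\to v_2\to0$.
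For $n=2$, \eqref{flux} is Green's formula on $[0,t]^2$, applied to the pull-back of
$\A\cdot dx$ under $(s_1,s_2)\mapsto x+s_1v_1+s_2v_2$.

For $n\ge3$, let $\gamma_n$ go straight from $0$ to $v_n$, run through $v_n+\gamma_{n-1}$,
return straight to $0$, and then run through $\gamma_{n-1}$ backwards.
The contributions of the two straight edges cancel, so
$$
\int_{x+t\gamma_n}\A=\int_{x+tv_n+t\gamma_{n-1}}\A-\int_{x+t\gamma_{n-1}}\A.
$$
Since $f_{n-1}(z+tv_n)-f_{n-1}(z)=\int_0^tf_n(z+s_nv_n)\,ds_n$, formula \eqref{flux}
follows by induction.
\end{proof}

The next theorem is \eqref{key} when $E=\Omega$.

\begin{thm}\label{thm-key}
For every multi-index $\alpha$ and every measurable set $E\subset\Omega$,
\begin{equation}\label{key-E}
\|(\partial^\alpha\B)\psi\|_{L^2(E)}
\le C\beta^{-\frac{1}{|\alpha|+2}}\Big\{\|g\|_{L^2(\Omega)}+\|\psi\|_{L^2(E)}\Big\},
\end{equation}
where $C$ depends only on $d$, $|\alpha|$, $\Omega$ and a bound for $\|\B\|_{C^{|\alpha|+1}}$.
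\end{thm}

\begin{proof}
As there are finitely many patches, we may assume that $E\subset U$ for one patch $(U,\nu)$.
Let $n=|\alpha|+2$, and fix a basis of $\R^d$ contained in $\b(\nu,\delta)$.
The function $f_n$ in \eqref{f} is multilinear in $v_1,\dots,v_n$.
So each $\partial^\alpha B_{k\ell}$ is a linear combination of the $d^n$ functions $f_n$
for which all $v_j$ belong to this basis, with coefficients independent of $\B$.
It therefore suffices to prove \eqref{key-E} with one such $f_n$ in place of
$\partial^\alpha\B$.

Choose $M\ge(n/r_0)^n$, with the dependence allowed for $C$, such that $|f_n|\le M$ and
$|\nabla f_n|\le M$ in $\Omega$. Put
$$
t=(M\beta)^{-1/n},\qquad\text{so that}\qquad \beta t^n=1/M\quad\text{and}\quad nt\le r_0.
$$
Since $\b(\nu,\delta)$ is convex, each point of $tP_n$ has the form $\tau v$ with
$v\in\b(\nu,\delta)$ and $0\le\tau\le nt$. By \eqref{cone},
\begin{equation}\label{inside}
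E+tP_n\subset\Omega.
\end{equation}

For $x\in E$ let $\Phi(x)=\int_{x+t\gamma_n}\A$.
By \eqref{flux}, $\beta\Phi(x)$ is an average of values of $f_n/M$ on the convex set
$x+tP_n$. This set contains $x$ and lies within distance $2nt$ of it. Hence
$$
|\beta\Phi(x)|\le1\qquad\text{and}\qquad\big|\beta\Phi(x)-f_n(x)/M\big|\le2nt.
$$
Now use the inequality $|a|\le2|e^{ia}-1|$ for $-1\le a\le1$, and then Lemma \ref{lemma-path}
for the loop $x+t\gamma_n$:
\begin{equation}\label{pointwise}
\begin{aligned}
M^{-1}|f_n(x)\psi(x)|
&\le2\,\big|e^{i\beta\Phi(x)}-1\big|\,|\psi(x)|+2nt\,|\psi(x)|\\
&\le2t\int_{\gamma_n}g(x+tz)\,ds(z)+2nt\,|\psi(x)|.
\end{aligned}
\end{equation}
By \eqref{inside}, $\|g(\cdot+tz)\|_{L^2(E)}\le\|g\|_{L^2(\Omega)}$ for each $z\in\gamma_n$.
Minkowski's integral inequality thus gives
$$
\|f_n\psi\|_{L^2(E)}
\le2Mt\Big\{\operatorname{length}(\gamma_n)\,\|g\|_{L^2(\Omega)}+n\|\psi\|_{L^2(E)}\Big\}.
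$$
The length of $\gamma_n$ depends only on the chosen basis vectors, and $t\le\beta^{-1/n}$.
This proves \eqref{key-E}.
\end{proof}

\begin{remark}
At the scale $t\approx\beta^{-1/n}$, the flux of $\beta\B$ through a parallelogram may be
very large, and then its size says nothing about $e^{i\beta\Phi}$.
The loop $\gamma_n$ cancels all Taylor terms of $\B$ of degree less than $n-2$, which keeps
$|\beta\Phi|\le1$ at every point. This is why no scale depending on $x$ is needed.
Note also that the proof works verbatim with $L^p$, $1\le p\le\infty$, in place of $L^2$.
\end{remark}


\section{Proofs of Theorems \ref{main-1} and \ref{main-2}}\label{section-4}

\begin{proof}[Proof of Theorem \ref{main-1}]
The last inequality in \eqref{e-1} is Theorem \ref{thm-up} at a point where
$\kappa(x_0)=\kappa_*$. The middle one is immediate from \eqref{def}.
For the first, sum \eqref{key-E} over $|\alpha|\le\kappa_*$ with $E=\Omega$.
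By \eqref{h-1}, and since $\beta\ge1$,
\begin{equation}\label{absorb}
c_0\|\psi\|_{L^2(\Omega)}
\le\sum_{|\alpha|\le\kappa_*}\|(\partial^\alpha\B)\psi\|_{L^2(\Omega)}
\le C\beta^{-\frac{1}{\kappa_*+2}}\Big\{\|g\|_{L^2(\Omega)}+\|\psi\|_{L^2(\Omega)}\Big\}.
\end{equation}
Once $C\beta^{-\frac{1}{\kappa_*+2}}\le c_0/2$, the last term can be absorbed on the left.
This yields $c\,\beta^{\frac{2}{\kappa_*+2}}\int_\Omega|\psi|^2\le\int_\Omega g^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
The upper bound is Theorem \ref{thm-up} at a boundary point where $\kappa(x_0)=\kappa_0$.
For the lower bound, let $\beta$ be so large that $r=\beta^{-\frac{1}{\kappa_0+2}}\le r_0$.
Fix a patch $(U,\nu)$ with $\Sigma=U\cap\partial\Omega\neq\emptyset$, and let
$$
E=\{x+s\nu:\ x\in\Sigma,\ 0<s<r\}\subset\Omega.
$$
By \eqref{h-2} and the mean value theorem along these segments,
$\sum_{|\alpha|\le\kappa_0}|\partial^\alpha\B|\ge c_1-Cr\ge c_1/2$ on $E$ for large $\beta$.
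Summing \eqref{key-E} over $|\alpha|\le\kappa_0$ and absorbing as in \eqref{absorb}, we obtain
\begin{equation}\label{layer}
\int_E|\psi|^2\le Cr^2\int_\Omega g^2\qquad\text{for }\beta>C.
\end{equation}

For $x\in\Sigma$ and $0<s<r$, Lemma \ref{lemma-path} gives
$|\psi(x)|\le|\psi(x+s\nu)|+\int_0^rg(x+\tau\nu)\,d\tau$.
We square, apply the Cauchy--Schwarz inequality, and average in $s$:
$$
|\psi(x)|^2\le\frac2r\int_0^r|\psi(x+s\nu)|^2\,ds+2r\int_0^rg(x+s\nu)^2\,ds.
$$
In the coordinates of the patch, $\Sigma$ lies in the Lipschitz graph $x_d=\phi(x')$,
its surface measure satisfies $d\sigma\le C\,dx'$, and the map
$(x',s)\mapsto(x',\phi(x')+s)$ is injective and preserves volume.
Integrating over $\Sigma$ and using \eqref{layer}, we find
$$
\int_\Sigma|\psi|^2\,d\sigma\le\frac Cr\int_E|\psi|^2+Cr\int_Eg^2\le Cr\int_\Omega g^2.
$$
Summing over the patches gives
$\lambda^{D\!N}(\beta\A,\Omega)\ge c/r=c\,\beta^{\frac{1}{\kappa_0+2}}$.
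\end{proof}


\end{document}
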